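\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
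\newcommand{\rW}{\mathrm{W}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tu}{\tilde u}
\newcommand{\tb}{\tilde b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ccor}{c_{\mathrm{cor}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\title[Sea ice and a rigid body: sharp well-posedness and blow-up]{Sharp well-posedness and blow-up for the interaction problem of sea ice with a rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a rigid body moving in sea ice which obeys Hibler's regularized viscous-plastic law, with or without diffusion of thickness and compactness. It is shown that this system is locally well-posed in the class of maximal $\rL^p$-$\rL^q$-regularity if and only if $2/p+2/q<1$. In the absence of forces and sources, solutions starting near a constant equilibrium are global. On the other hand, even with diffusion, smooth data of arbitrarily small kinetic energy can lead to blow-up of the velocity gradient in finite time.
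\end{abstract}

\maketitle

\section{Introduction}

The motion of a rigid body in a viscous fluid is described by a system of partial differential equations on an unknown domain, coupled to Newton's laws for the body. Strong solutions have been constructed by Takahashi \cite{Tak03} and by Geissert, G\"otze and Hieber \cite{GGH13} for incompressible fluids, and by Hieber and Murata \cite{HM15} and Haak, Maity, Takahashi and Tucsnak \cite{HMTT19} for compressible ones, among many others. Here the surrounding medium is sea ice, modeled as proposed by Hibler \cite{Hib79}. In contrast to a Newtonian fluid, its stress stays bounded however large the strain rate becomes.

The well-posedness theory of Hibler's model begins with the works of Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH22} and of Liu, Thomas and Titi \cite{LTT22}. In \cite{BDHH22}, the viscosities are regularized, the balance laws for thickness and compactness contain diffusion, and strong solutions are obtained locally in time and globally near constant equilibria. Without diffusion, local solutions are constructed in \cite{LTT22} for a modified stress, and by Brandt \cite{Bra25} for the stress of \cite{BDHH22} under the condition $2/p+2/q<1$. Brandt and Mehlmann \cite{BM26} treat landfast ice; their global result also uses diffusion. For the momentum equation with less or no regularization, we refer to \cite{DGH25,DD25,Sch26} and to the very recent article of Kukavica and Lin \cite{KL26}. None of these works involves a body.

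The interaction problem was formulated by Binz, Brandt and Hieber \cite{BBH24}. Their main theorem gives a unique local strong solution in the $\rL^p$-$\rL^q$-setting, provided both diffusion coefficients are positive and $2/p+3/q<1$.

The purpose of this article is to determine how far that theorem extends. We prove it under the condition $2/p+2/q<1$ and for all nonnegative diffusion coefficients. We then show that for every other pair $(p,q)$, including the borderline, a generic initial velocity admits no strong solution on any time interval. Concerning large times, we prove global existence and exponential relaxation near constant equilibria, again with or without diffusion, and we disprove global existence for general smooth data. In our example the velocity gradient blows up while the body stays at the center of the basin and thickness and compactness stay almost constant. To our knowledge, the nonexistence result, the global result without diffusion and the blow-up result have no counterpart in the literature on Hibler's model, even without a body.

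Let us describe the proofs. We pass to a fixed domain by an explicit variant of the transform of Inoue and Wakimoto \cite{IW77}, see also \cite{Tak03,GGH13,BBH24}. The restriction $2/p+3/q<1$ in \cite{BBH24} comes from a Lipschitz estimate for the force on the body. We only use that this force is bounded, obtain a solution from Schauder's theorem, and prove uniqueness in $\rL^2$. This also covers the thermodynamic sources, which are merely Lipschitz functions. Nonexistence is due to the fact that the viscosity is small where the strain rate is large, so that oscillations placed there are damped too slowly. The global result follows the Lagrangian approach to compressible fluids in \cite{ES13,HMTT19}, with the ground space $\rW^{1,q}$ for transported quantities as in \cite{Bra25}. To keep the boundary conditions linear, we write transported and diffusing quantities in different coordinates. Finally, that advection can overcome a bounded dissipative flux is known for scalar Burgers-type equations from the works of Kurganov and Rosenau \cite{KR97} and Goodman, Kurganov and Rosenau \cite{GKR99}; see \cite{LTT26} for a related toy model of sea ice. We realize this mechanism in the full system by a virial argument in a thin layer around the body.

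Section~\ref{sec:model} contains the equations and the main results. The coordinate transforms are introduced in Section~\ref{sec:trafo}, and Section~\ref{sec:aux} collects properties of the stress and linear estimates. The theorems are proved in Section~\ref{sec:proofs}.

\section{The interaction problem and main results}\label{sec:model}

Let $\cO,\cB\subset\R^2$ be bounded domains of class $\rC^2$ such that $\overline\cB\subset\cO$ and $\cD=\cO\setminus\overline\cB$ is connected, and put $\Gamma=\partial\cB$. The body initially occupies $\cB$ and has its center of mass at the origin. Its position is $z=(x_c,\theta)\in\R^2\times\R$, and its velocity is $\xi=z'=(\eta,\omega)$. With $Q_\theta$ denoting the rotation by $\theta$, we set
\[
\cB(t)=x_c(t)+Q_{\theta(t)}\cB,\qquad \Gamma(t)=\partial\cB(t),\qquad \cD(t)=\cO\setminus\overline{\cB(t)}.
\]
The unit normal $\nu$ points out of the ice, and $y^\perp=(-y_2,y_1)$. We write $\|\cdot\|_q$ for spatial $\rL^q$-norms and use the same symbols for spaces of scalar and of vector-valued functions.

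\subsection{Hibler's model}
The ice has velocity $u$, mean thickness $h$ and compactness $a$. As in \cite{BBH24}, the pair $b=(b_1,b_2)=(h,a)$ takes values in $\cU=(\kappa,\infty)\times(\alpha,1-\alpha)$, where $\kappa,\alpha>0$ are small. Given constants $e>1$ and $\delta,p^*,c>0$, define for $M\in\R^{2\times2}$
\[
\bS M=e^{-2}(M+M^{\mathrm T})+(1-e^{-2})(\tr M)\rI,\qquad \Phi(M)=(\delta+\bS M:M)^{1/2}.
\]
Then $\Phi'(M)=\bS M/\Phi(M)$, and the regularized stress of \cite{BDHH22,BBH24} is
\[
\sigma=\frac P2\bigl(\Phi'(\nabla u)-\rI\bigr),\qquad P=p^*h\,\ee^{-c(1-a)}.
\]
Wind and ocean exert the force $\tau(u)=\tau_{\rm atm}+c_{\rm o}|U_{\rm o}-u|R_{\rm o}(U_{\rm o}-u)$, with constant vectors $\tau_{\rm atm},U_{\rm o}$, a constant $c_{\rm o}\ge0$ and a fixed rotation $R_{\rm o}$. For a growth rate $f\in\rC^1_b([0,\infty))$, the thermodynamic sources are
\[
S_1(b)=f(h/a)a+(1-a)f(0),\qquad S_2(b)=\frac{\max\{f(0),0\}}{\kappa}(1-a)+\frac a{2h}\min\{S_1(b),0\}.
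\]
They are Lipschitz continuous on bounded subsets of $\cU$.

\subsection{The coupled system}
Let $\rho>0$ be the ice density, $\ccor$ the Coriolis parameter, $\mathrm g$ the gravity, $H$ the sea surface height, and $d_1=d_h\ge0$, $d_2=d_a\ge0$ the diffusion coefficients. The body has mass $m_\cB>0$ and moment of inertia $J>0$. The system reads, with $i=1,2$,
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\rho h(u_t+u\cdot\nabla u)&=\Div\sigma-\rho h(\ccor u^\perp+\mathrm g\nabla H)+\tau(u)&&\text{in }\cD(t),\\
\partial_tb_i+\Div(b_iu)&=d_i\Delta b_i+S_i(b)&&\text{in }\cD(t),\\
u&=\eta+\omega(x-x_c)^\perp,\quad d_i\partial_\nu b_i=0&&\text{on }\Gamma(t),\\
u&=0,\quad d_i\partial_\nu b_i=0&&\text{on }\partial\cO,\\
m_\cB\eta'&=F-\textstyle\int_{\Gamma(t)}\sigma\nu\dd S,\\
J\omega'&=N-\textstyle\int_{\Gamma(t)}(x-x_c)^\perp\cdot\sigma\nu\dd S,\\
(u,b,\xi,z)(0)&=(u_0,b_0,\xi_0,0).
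\end{aligned}\right.
\end{equation}
No boundary condition is imposed on $b_i$ if $d_i=0$. Throughout, $p,q\in(1,\infty)$, and we assume that
\[
|F|,\ |N|,\ \|\nabla H\|_{\rL^\infty(\cO)}\in\rL^p_{\rm loc}([0,\infty)).
\]
We call the system \emph{unforced} if $F$, $N$, $\nabla H$, $\tau_{\rm atm}$ and $U_{\rm o}$ vanish. The Coriolis force and the ocean drag are still present in this case.

Put $\beta=P/(2\rho h)$, so that $\beta_0\le\beta\le\beta_1$ with $\beta_1=p^*/(2\rho)$ and $\beta_0=\ee^{-c}\beta_1$. After division by $\rho h$, the momentum equation becomes
\begin{equation}\label{eq:divided}
u_t+u\cdot\nabla u=\Div\bigl(\beta\Phi'(\nabla u)\bigr)+G,\qquad |G|\le C\bigl(1+|\nabla b|+|u|^2+|\nabla H|\bigr).
\end{equation}
Since $h>\kappa$ and $\Phi'$ is bounded, $C$ depends only on the physical constants.

\subsection{Main results}
For $T<\infty$, let $\rL^p\rL^q$ be the space of functions $\phi$ for which $t\mapsto\|\phi(t)\|_{\rL^q(\cD(t))}$ belongs to $\rL^p(0,T)$, and let
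\[
\E_T=\{\phi:\phi,\phi_t,\nabla\phi,\nabla^2\phi\in\rL^p\rL^q\},\qquad
\bH_T=\{\phi:\phi,\nabla\phi\in\rL^\infty\rL^q,\ \phi_t\in\rL^p\rL^q\}.
\]
With the trace space $\rB=\rB^{2-2/p}_{qp}(\cD)=(\rL^q(\cD),\rW^{2,q}(\cD))_{1-1/p,p}$, the relevant condition on the exponents is
\begin{equation}\label{eq:pq}
\frac2p+\frac2q<1,
\end{equation}
which implies $p,q>2$ and $\rB\hookrightarrow\rC^1(\overline\cD)$. Set $\E^i_T=\E_T$ if $d_i>0$ and $\E^i_T=\bH_T$ if $d_i=0$. A \emph{strong solution} on $[0,T]$ consists of
\[
u\in\E_T,\qquad b_i\in\E_T^i,\qquad z\in\rW^{2,p}(0,T)
\]
such that $\overline{\cB(t)}\subset\cO$ for all $t$, $b\in\cU$ almost everywhere, and \eqref{eq:system} holds almost everywhere, with derivatives evaluated by the chain rule. Under \eqref{eq:pq}, $b$ is continuous on the closed space-time domain, and we require $b\in\cU$ everywhere. For $d_h,d_a>0$, this is the class used in \cite{BBH24}.

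Assuming \eqref{eq:pq}, let $Y_i=\{\phi\in\rB:\partial_\nu\phi=0\text{ on }\partial\cD\}$ if $d_i>0$, and $Y_i=\rW^{1,q}(\cD)$ if $d_i=0$. The set of initial data is
\begin{multline*}
V=\bigl\{(u_0,b_0,\xi_0)\in\rB\times(Y_1\times Y_2)\times\R^3:\ b_0(\overline\cD)\subset\cU,\\
u_0=0\text{ on }\partial\cO,\ u_0=\eta_0+\omega_0x^\perp\text{ on }\Gamma\bigr\}.
\end{multline*}

\begin{thm}\label{thm:local}
Let $p,q\in(1,\infty)$ and $d_h,d_a\ge0$.
\begin{enumerate}[(a)]
\item If $2/p+2/q<1$, then for all $(u_0,b_0,\xi_0)\in V$ there is $T>0$ such that \eqref{eq:system} has a unique strong solution on $[0,T]$. It extends uniquely to a maximal interval $[0,T^*)$.
\item Let $2/p+2/q\ge1$ and $u_0\in\rB$. Let $K$ be an open disc with $\overline K\subset\cD$, and let $\rB_K$ be the closure of $\rC_c^\infty(K;\R^2)$ in $\rB$. Then for all $\phi$ outside a meagre subset of $\rB_K$, there is no strong solution with $u(0)=u_0+\phi$, whatever $T>0$, $b_0$ and $\xi_0$ are.
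\end{enumerate}
\end{thm}

The perturbations in (b) vanish near the boundary and can be taken arbitrarily small. Thus the failure is unrelated to compatibility conditions, and it occurs in every neighborhood of the state of rest.

\begin{thm}\label{thm:global}
Assume \eqref{eq:pq}, let $d_h,d_a\ge0$ and $b_*\in\cU$, and let the system be unforced with $f=0$. There are $\eps_0,\mu,C>0$ such that for all data in $V$ with
\[
\eps:=\|u_0\|_\rB+\|b_0-b_*\|_{Y_1\times Y_2}+|\xi_0|\le\eps_0,
\]
we have $T^*=\infty$ and, for all $t\ge0$,
\[
|z(t)|+\|b(t)-b_*\|_{\rW^{1,q}}\le C\eps,\qquad \|u(t)\|_{\rC^1}+|\xi(t)|+\|\nabla P(t)\|_q\le C\eps\,\ee^{-\mu t}.
\]
If $d_h+d_a>0$, then also $\|\nabla b(t)\|_q\le C\eps\,\ee^{-\mu t}$.
\end{thm}

The last assertion is false for $d_h=d_a=0$, since every state of rest with constant $P$ is then an equilibrium.

\begin{thm}\label{thm:blowup}
Assume \eqref{eq:pq}, let $d_h,d_a>0$ and $b_*\in\cU$, and let the system be unforced, with arbitrary $f$. Let $\cB$ and $\cO$ be the discs of radii $r_1<r_2$ about the origin. Fix $\varphi\in\rC_c^\infty(0,1)$ with $\lambda:=\int_0^1\varphi(s)\ee^{-s}\dd s\ge4\sqrt{p^*/\rho}$, and consider the data
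\[
u_0(x)=-\varphi\Bigl(\frac{|x|-r_1}{\ell}\Bigr)\frac x{|x|},\qquad b_0=b_*,\qquad\xi_0=0.
\]
For all sufficiently small $\ell>0$,
\[
T^*\le6\ell/\lambda\qquad\text{and}\qquad\limsup_{t\to T^*}\|\nabla u(t)\|_\infty=\infty.
\]
Moreover, $x_c=0$ and $\|u\|_4+\|b-b_*\|_\infty+|\omega|\le C\ell^{1/4}$ on $[0,T^*)$, with $C$ independent of $\ell$.
\end{thm}

\begin{rmk}
As in \cite{BBH24}, $\delta>0$ is fixed. No condition on $H$ is specified there; for the existence part of Theorem~\ref{thm:local}(a), $\nabla H\in\rL^p(0,T;\rL^q(\cO))$ suffices. Part (b) makes no claim about weaker notions of solution, and we do not know whether Theorem~\ref{thm:blowup} has an analogue without diffusion.
\end{rmk}

\section{Coordinate transforms}\label{sec:trafo}

Fix $\chi\in\rC_c^\infty(\cO)$ with $\chi=1$ near $\overline\cB$, and define
\[
Z_z(y)=y+\chi(y)(x_c+Q_\theta y-y),\qquad (R_z\xi)(y)=\chi(y)(\eta+\omega Q_\theta y^\perp).
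\]
Choose $r_0>0$ such that $|\nabla Z_z-\rI|\le1/2$ for $|z|\le r_0$. For these $z$, the map $Z_z$ is a smooth diffeomorphism of $\R^2$, which is the identity outside a compact subset of $\cO$ and a rigid motion near $\overline\cB$. Hence $Z=Z_{z(t)}$ maps $\cD$ onto $\cD(t)$, and $\partial_tZ=R_z\xi$. Composition with $Z$ identifies $\E_T$ and $\bH_T$ with the corresponding spaces on $(0,T)\times\cD$, which we denote by the same symbols.

Write $\tilde\phi=\phi\circ Z$, $A=(\nabla Z)^{-1}$ and $j=\det\nabla Z$. Regarding gradients as Jacobi matrices, the operators $\nabla$, $\Div$ and $\Delta$ transform into
\[
\nabla_z\phi=(\nabla\phi)A,\qquad \Div_zM=j^{-1}\Div(jMA^{\mathrm T}),\qquad\Delta_z=\Div_z\nabla_z,
\]
and $\Div_z\tu=\tr\nabla_z\tu$. With $v=\tu-R_z\xi$ and $\bM=\operatorname{diag}(m_\cB,m_\cB,J)$, system \eqref{eq:system} is equivalent, as long as $|z|\le r_0$, to
\begin{equation}\label{eq:transformed}
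\left\{\begin{aligned}
\rho\tilde h\bigl(\tu_t+(\nabla_z\tu)v\bigr)&=\Div_z\tilde\sigma-\rho\tilde h\bigl(\ccor\tu^\perp+\mathrm g(\nabla H)\circ Z\bigr)+\tau(\tu)&&\text{in }\cD,\\
\partial_t\tb_i+(\nabla_z\tb_i)v&=d_i\Delta_z\tb_i+S_i(\tb)-\tb_i\Div_z\tu&&\text{in }\cD,\\
v&=0,\quad d_i\partial_\nu\tb_i=0&&\text{on }\partial\cD,\\
\bM\xi'\cdot\zeta&=(F,N)\cdot\zeta-\textstyle\int_\Gamma\tilde\sigma Q_\theta\nu\cdot R_z\zeta\dd S&&\text{for all }\zeta\in\R^3,
\end{aligned}\right.
\end{equation}
together with the initial conditions. The Neumann condition is preserved because $Z$ is an isometry near $\partial\cD$.

For the global result we also need Lagrangian coordinates. Assume \eqref{eq:pq} and consider a strong solution with $|z|\le r_0$. The field $Av$ belongs to $\rC([0,T];\rC^1(\overline\cD))\cap\rL^p(0,T;\rW^{2,q})$ and vanishes on $\partial\cD$. Its flow $\Xi$ therefore consists of $\rC^1$-diffeomorphisms of $\overline\cD$ fixing the boundary pointwise. Differentiating the flow equation twice and using Gronwall's lemma gives $\Xi\in\rW^{1,p}(0,T;\rW^{2,q})$. Thus $X=Z\circ\Xi$ satisfies
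\[
X_t=u\circ X\in\E_T,\qquad X(0)=\mathrm{id},\qquad X=Z\text{ on }\partial\cD.
\]
The two coordinate systems are compared by the following estimate.

\begin{lem}\label{lem:mismatch}
If $|\nabla X(t)-\rI|\le1/2$, then for $\phi\in\rW^{1,q}(\cD(t))$,
\[
\|\phi\circ X-\phi\circ Z\|_q\le C\|X-Z\|_\infty\|\phi\|_{\rW^{1,q}(\cD(t))},
\]
with $C$ independent of $t$ and of the solution.
\end{lem}

\begin{proof}
Extend $\psi=\phi\circ Z$ to $\rW^{1,q}(\R^2)$, and let $\psi^*$ be the maximal function of $|\nabla\psi|$. Then $|\psi(y')-\psi(y)|\le C|y'-y|(\psi^*(y')+\psi^*(y))$ for $y,y'$ outside a null set, see \cite{Haj96}. Take $y'=\Xi(y)$. Since $|\Xi(y)-y|\le2\|X-Z\|_\infty$ and $\det\nabla\Xi$ is bounded from below, the maximal theorem gives the claim.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Properties of the stress}

\begin{lem}\label{lem:Phi}
For all $M,\bar M\in\R^{2\times2}$,
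\begin{enumerate}[(i)]
\item $|\Phi'(M)|\le\sqrt2$, $\ |\tr M|\le\Phi(M)$ and $\Phi'(M):M\ge\Phi(M)-\sqrt\delta$,
\item $|\Phi'(M)-\Phi'(\bar M)|\le4|M-\bar M|/\Phi(\bar M)$,
\item $\Phi''(M)[\bar M,\bar M]\ge2e^{-2}\delta\,\Phi(M)^{-3}|\sym\bar M|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\bS$ is symmetric. It acts by $0$ on skew matrices, by $2e^{-2}$ on trace-free symmetric matrices and by $2$ on multiples of $\rI$. Together with $\Phi'(M):M=\Phi-\delta/\Phi$, this gives (i). The vector $m=(\sqrt\delta,\bS^{1/2}M)$ has length $\Phi(M)$, so (ii) follows from $\bigl|m/|m|-\bar m/|\bar m|\bigr|\le2|m-\bar m|/|\bar m|$. Finally, by the Cauchy--Schwarz inequality,
\[
\Phi''(M)[\bar M,\bar M]=\frac{\bS\bar M:\bar M}{\Phi(M)}-\frac{(\bS M:\bar M)^2}{\Phi(M)^3}\ge\frac{\delta\,\bS\bar M:\bar M}{\Phi(M)^3}.\qedhere
\]
\end{proof}

\subsection{Linear estimates}
Assume \eqref{eq:pq}. On $(0,T)\times\cD$, we give $\E_T$ and $\bH_T$ their natural norms, adding $\|\phi(0)\|_\rB$ in the case of $\E_T$. Then $\E_T\hookrightarrow\rC([0,T];\rB)$ with a constant independent of $T$. By interpolation with $\rC^{1-1/p}([0,T];\rL^q)$, there is $\vartheta>0$ such that
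\begin{equation}\label{eq:emb}
\E_T\hookrightarrow\rC^{\vartheta}([0,T];\rC^{1,\vartheta}(\overline\cD)),\qquad\bH_T\hookrightarrow\rC^{\vartheta}([0,T];\rC^{0,\vartheta}(\overline\cD)),
\end{equation}
uniformly for $T\le1$, see \cite{PS16,Tri78}. We use two standard facts.

\begin{enumerate}[(L1)]
\item Let $\mathsf a^{kl}\in\rC([0,T]\times\overline\cD;\R^{2\times2})$ satisfy $\sum\zeta_k\zeta_l\,\mathsf a^{kl}w\cdot w\ge c_0|\zeta|^2|w|^2$ with $c_0>0$. For $g\in\rL^p\rL^q$ and $\phi_0\in\rB$ vanishing on $\partial\cD$, the Dirichlet problem for $\phi_t-\sum\mathsf a^{kl}\partial_k\partial_l\phi=g$, $\phi(0)=\phi_0$, has a unique solution in $\E_T$, and
$\|\phi\|_{\E_T}\le C(\|\phi_0\|_\rB+\|g\|_{\rL^p\rL^q})$.
The same constant serves for shorter intervals. The analogous statement holds for the heat equation with Neumann condition, and lower order terms with bounded coefficients may be added. See \cite{DHP07} and \cite[Chapter~6]{PS16}.
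\item Let $w\in\rC([0,T];\rC^1(\overline\cD))$ vanish on $\partial\cD$, $g\in\rL^p(0,T;\rW^{1,q})$ and $\phi_0\in\rW^{1,q}$. By the method of characteristics, $\phi_t+w\cdot\nabla\phi=g$, $\phi(0)=\phi_0$, has a unique solution in $\bH_T$, and
\[
\|\phi\|_{\rL^\infty\rW^{1,q}}\le C\exp\bigl(CT\|\nabla w\|_{\rL^\infty\rL^\infty}\bigr)\bigl(\|\phi_0\|_{\rW^{1,q}}+\|g\|_{\rL^1\rW^{1,q}}\bigr).
\]
\end{enumerate}

\section{Proof of the main results}\label{sec:proofs}

We prove Theorem~\ref{thm:local} in Sections~\ref{ssec:ex}--\ref{ssec:nonex}, Theorem~\ref{thm:global} in Sections~\ref{ssec:lin} and~\ref{ssec:global}, and Theorem~\ref{thm:blowup} in Section~\ref{ssec:blowup}. Condition \eqref{eq:pq} is in force except in Section~\ref{ssec:nonex}.

\subsection{Local existence}\label{ssec:ex}
We insert $\tu=v+R_z\xi$ into the first equation of \eqref{eq:transformed}, divide by $\rho\tilde h$ and expand the divergence. This gives
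\[
v_t-\cA v=g_0,\qquad \cA=\sum_{k,l}\mathsf a^{kl}\partial_k\partial_l,
\]
where the $\mathsf a^{kl}$ are smooth functions of $y$ and $\mathsf s=(z,\xi,v,\nabla v,\tb)$, and
\[
\sum_{k,l}\zeta_k\zeta_l\,\mathsf a^{kl}w\cdot w=\beta\,\Phi''(\nabla_z\tu)[w\otimes A^{\mathrm T}\zeta,w\otimes A^{\mathrm T}\zeta].
\]
The function $g_0+\mathrm g(\nabla H)\circ Z+R_z\xi'$ is affine in $\nabla\tb$, with coefficients continuous in $(y,\mathsf s)$. Let $\cA_0$ be the operator $\cA$ at $t=0$, which is determined by the data. By Lemma~\ref{lem:Phi}(iii) and $|\sym(w\otimes\zeta)|^2\ge|w|^2|\zeta|^2/2$, it satisfies the hypothesis of (L1). We also put $g_i=S_i(\tb)-\tb_i\Div_z\tu$ for $i=1,2$.

For $M\ge1$ and $T\le1$, let $\cK$ be the set of all $(v,\tb,z)$ which satisfy the initial and boundary conditions and
\[
\|v\|_{\E_T}\le M,\qquad\|\tb_i\|_{\E^i_T}\le M,\qquad\|z''\|_{\rL^p(0,T)}\le1.
\]
This set is convex, and it is nonempty for large $M$, independently of $T$. By \eqref{eq:emb} and weak compactness, it is compact in the topology of uniform convergence of $\mathsf s$. On $\cK$ we have $|\mathsf s(t)-\mathsf s(0)|\le C_MT^\vartheta$, after decreasing $\vartheta$ so that $\vartheta\le1/p$. Hence, for $T$ small depending on $M$, $|z|\le r_0$ and $\tb$ stays in a fixed compact subset of $\cU$.

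Define $\Psi(v,\tb,z)=(\hat v,\hat b,\hat z)$ by solving, with the prescribed initial and boundary conditions,
\begin{align*}
\hat v_t-\cA_0\hat v&=(\cA-\cA_0)v+g_0,\\
\partial_t\hat b_i-d_i\Delta\hat b_i&=d_i(\Delta_z-\Delta)\tb_i-(\nabla_z\tb_i)v+g_i&&\text{if }d_i>0,\\
\partial_t\hat b_i+(\nabla_z\hat b_i)v&=g_i&&\text{if }d_i=0,\\
\bM\hat z''\cdot\zeta&=(F,N)\cdot\zeta-\textstyle\int_\Gamma\tilde\sigma Q_\theta\nu\cdot R_z\zeta\dd S&&\text{for all }\zeta\in\R^3.
\end{align*}
All coefficients and right-hand sides are evaluated at $(v,\tb,z)$. The coefficients of $\cA-\cA_0$ and $\Delta_z-\Delta$ are bounded by $C_MT^\vartheta$. As $\|\nabla\tb\|_{\rL^\infty\rL^q}\le C_M$ and $S_i$ is Lipschitz, we have
\[
\|g_0\|_{\rL^p\rL^q}\le C+C_MT^{1/p},\qquad\|g_i\|_{\rL^p\rL^q}\le C_MT^{1/p},\qquad\|g_i\|_{\rL^1\rW^{1,q}}\le C_MT^{1-1/p},
\]
where $C$ does not depend on $M$. Now (L1), (L2) and $|\tilde\sigma|\le C$ yield
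\begin{gather*}
\|\hat v\|_{\E_T}+\sum_i\|\hat b_i\|_{\E_T^i}\le C+C_MT^\vartheta,\\
\|\hat z''\|_{\rL^p(0,T)}\le C\bigl(T^{1/p}+\|(F,N)\|_{\rL^p(0,T)}\bigr).
\end{gather*}
Choosing first $M$ large and then $T$ small, we obtain $\Psi(\cK)\subset\cK$.

To see that $\Psi$ is continuous, take a convergent sequence in $\cK$. Then $\mathsf s$ converges uniformly, and $\nabla^2v$, $\nabla\tb$, $d_i\nabla^2\tb_i$ and $z''$ converge weakly. Also $(\nabla H)\circ Z$ converges in $\rL^p\rL^q$, by density of continuous functions. Along a subsequence the images converge in $\cK$, and their derivatives converge weakly. The four equations above are affine in the weakly convergent quantities, with uniformly convergent coefficients, so we may pass to the limit. By uniqueness for the linear problems, the limit of the images is the image of the limit. Schauder's theorem now provides a fixed point of $\Psi$, which is a strong solution.

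\subsection{An energy estimate and proof of Theorem~\ref{thm:local}(a)}\label{ssec:unique}
Consider two solutions of \eqref{eq:transformed} in the strong class on a common interval, with arbitrary initial values. We mark them by superscripts $\pm$, suppose $|z^\pm|\le r_0$, and write $[\psi]=\psi^+-\psi^-$. Put $m=\rho j\tilde h$ and
\begin{gather*}
\phi=[\tu]-[R_z]\xi^-=[v]+R_{z^+}[\xi],\\
E=\int_\cD m^+|\phi|^2+\bM[\xi]\cdot[\xi]+|[z]|^2+\|[\tb]\|_2^2 .
\end{gather*}

\begin{lem}\label{lem:stability}
Suppose that $|\xi^\pm|$, $|\tu^\pm|$, $|\nabla\tu^\pm|$ and $|\tb^\pm|$ are bounded by $M$. Then $E'\le C_M\Lambda^2E$, where
\[
\Lambda=1+\|\nabla H\|_\infty+\sum_\pm\bigl(\|\tu_t^\pm\|_q+\|\tb_t^\pm\|_q+\|\nabla\tb^\pm\|_q+|(\xi^\pm)'|\bigr).
\]
If $d_h>0$, then $\|\tu^\pm_t\|_q$ may be replaced by $\|\tu_t^\pm\|_2$.
\end{lem}

\begin{proof}
Multiplied by $j$, the momentum equation reads
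\[
m\tu_t=\Div\Sigma+k-\mathrm g\,m(\nabla H)\circ Z,\qquad\Sigma=j\tilde\sigma A^{\mathrm T},
\]
where $|[k]|\le C(|\phi|+|\nabla\phi|+|[\tb]|+|[z]|+|[\xi]|)$. We subtract the two equations, use
\[
[m\tu_t]=m^+\phi_t+m^+\partial_t([R_z]\xi^-)+[m]\tu_t^-,
\]
and test with $\phi$. On $\Gamma$ we have $\Sigma\nu=\tilde\sigma Q_\theta\nu$ and $\phi=R_{z^+}[\xi]$. By the last equation of \eqref{eq:transformed}, the boundary term is therefore
\[
\int_\Gamma[\Sigma]\nu\cdot\phi=-\bM[\xi]'\cdot[\xi]-\int_\Gamma\Sigma^-\nu\cdot[R_z][\xi]=-\bM[\xi]'\cdot[\xi]+O(E).
\]
Since $[\nabla_z\tu]=\nabla_{z^+}\phi+O(|[z]|)$, Lemma~\ref{lem:Phi}(iii) gives
\[
[\Sigma]:\nabla\phi\ge c_0|\sym\nabla_{z^+}\phi|^2-C(|[z]|+|[\tb]|)|\nabla\phi|.
\]
The function $\phi\circ Z_{z^+}^{-1}$ extends by a rigid velocity field inside the body to an element of $\rW^{1,2}_0(\cO)$. Korn's first inequality on $\cO$ thus yields $\int[\Sigma]:\nabla\phi\ge c_1\|\nabla\phi\|_2^2-CE$.

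Put $\mathcal R=\Lambda E^{1/2}(\Lambda E^{1/2}+\|\nabla\phi\|_2)$. As $q>2$,
\begin{equation}\label{eq:triple}
\int_\cD|\psi_1\psi_2\psi_3|\le C\|\psi_1\|_q\|\psi_2\|_2\|\psi_3\|_{\rW^{1,2}}.
\end{equation}
Hence the integrals of $m_t^+|\phi|^2$ and $[m]\tu_t^-\cdot\phi$ are $O(\mathcal R)$. So are those of $[k]\cdot\phi$ and $m^+\partial_t([R_z]\xi^-)\cdot\phi$. The term containing $H$ equals, up to a constant factor and an error $O(\Lambda E)$,
\[
\int_\cD[j(\nabla H)\circ Z]\cdot\psi=\int_\cO\nabla H\cdot\bigl(\psi\circ Z_{z^+}^{-1}-\psi\circ Z_{z^-}^{-1}\bigr),
\]
where $\psi=\tilde h^-\phi$ is extended by zero. Differentiation along the segment from $z^-$ to $z^+$ bounds this by $C\|\nabla H\|_\infty|[z]|\,\|\psi\|_{\mathrm{BV}(\R^2)}$. This is $O(\mathcal R)$, because $\|\psi\|_{\mathrm{BV}(\R^2)}\le C\|\psi\|_{\rW^{1,1}(\cD)}$.

Next we test the difference of the equations for $\tb_i$ with $[\tb_i]$. The transport term is $(\nabla[\tb_i])A^+v^++(\nabla\tb_i^-)[Av]$. Its first part contributes $O(E)$ after an integration by parts, and its second part contributes $O(\mathcal R)$ by \eqref{eq:triple}. The term $[S_i(\tb)-\tb_i\Div_z\tu]$ also contributes $O(\mathcal R)$. Since $AA^{\mathrm T}=\rI$ on $\partial\cD$, the diffusion produces no boundary term and contributes at most $-c_1d_i\|\nabla[\tb_i]\|_2^2+C\Lambda^2E$. Altogether, with $[z]'=[\xi]$,
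\[
E'+c_1\|\nabla\phi\|_2^2+c_1\sum_id_i\|\nabla[\tb_i]\|_2^2\le C\mathcal R,
\]
and Young's inequality proves the first claim. The norm of $\tu_t$ was used only once. By Ladyzhenskaya's inequality, the term in question is also bounded by
\[
\|\tu_t^-\|_2\|[m]\|_4\|\phi\|_4\le C\|\tu_t^-\|_2E^{1/2}\bigl(E^{1/2}+\|\nabla\phi\|_2+\|\nabla[\tilde h]\|_2\bigr),
\]
which proves the second claim.
\end{proof}

For strong solutions $\Lambda\in\rL^2(0,T)$. By Gronwall's lemma, two solutions with the same data agree as long as $|z^\pm|\le r_0$. The state of a strong solution at any time is an admissible datum for the configuration reached at that time. Repeating the argument from there gives uniqueness on any common interval, and hence a maximal solution. This proves Theorem~\ref{thm:local}(a).

\begin{rmk}\label{rmk:restart}
If $T^*<\infty$, the following cannot all hold: $\inf_{t<T^*}\dist(\cB(t),\partial\cO)>0$; $b$ stays in a compact subset of $\cU$; $u\in\E_{T^*}$ and $b_i\in\E^i_{T^*}$ for $i=1,2$. Otherwise $\sigma$ would be bounded, so that $z\in\rW^{2,p}(0,T^*)$, and we would have a strong solution on $[0,T^*]$, which could be continued.
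\end{rmk}

\subsection{Proof of Theorem~\ref{thm:local}(b)}\label{ssec:nonex}
Let $s=2-2/p$. The hypothesis means that $s\le1+2/q$. Let $K'$ be a disc with center $x_0$ and $\overline{K'}\subset K$. The product of $u_0$ with a cut-off function supported in $K$ lies in $\rB_K$. After a translation in $\rB_K$, we may therefore assume $u_0=0$ on $K'$. In this subsection, Lebesgue and Sobolev norms are taken over $K'$.

For $n\in\mathbb N$, let $\mathcal Y_n$ be the set of $\phi\in\rB_K$ for which the momentum equation has a solution $(u,b)$ on $(0,1/n)\times K'$ with $b\in\cU$, $u(0)=\phi$ on $K'$, and
\begin{equation}\label{eq:Yn}
\|u_t\|_{\rL^p\rL^q}+\|u\|_{\rL^p\rW^{2,q}}+\|u\|_{\rL^\infty\rL^q}+\|(\nabla u,\nabla b)\|_{\rL^{2p}\rL^q}\le n.
\end{equation}
If $u_0+\phi$ is the initial velocity of a strong solution, then $\phi\in\mathcal Y_n$ for some $n$. Indeed, $K'\subset\cD(t)$ for small $t$, and $\|\nabla\psi\|_q^2\le C\|\psi\|_q\|\psi\|_{\rW^{2,q}}$. It suffices to show that each $\mathcal Y_n$ is nowhere dense. Suppose instead that $\overline{\mathcal Y_n}$ contains a ball of radius $3r$ about some $\phi_0\in\rC_c^\infty(K)$. We use three large parameters $L,\lambda,k$, chosen in this order.

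\emph{Step 1: a background with large strain rate.}
Take $\varphi\in\rC_c^\infty(K'-x_0;\R^2)$ with $\Div\varphi(0)=1$, and let $\varphi_l(x)=2^{-l}\varphi(2^l(x-x_0))$. Then
\[
\|\varphi_l\|_q+4^{-l}\|\varphi_l\|_{\rW^{2,q}}\le C2^{-l(1+2/q)}\le C2^{-ls}.
\]
The $J$-method of real interpolation \cite{Tri78} gives $\|\sum_{l=1}^m\varphi_l\|_\rB\le Cm^{1/p}$, whereas the divergence of this sum at $x_0$ is $m$. As $p>1$, for every $\lambda$ there is $\bar u\in\rC_c^\infty(K)$ with $\|\bar u-\phi_0\|_\rB\le r$ and
\begin{equation}\label{eq:large}
\Phi(\nabla\bar u)\ge\Div\bar u\ge\lambda\qquad\text{on some disc }K''\subset K'.
\end{equation}

\emph{Step 2: an oscillation.}
Choose $\chi_1,\chi_2\in\rC_c^\infty(K'')$ with $\|\chi_1\|_q=\|\chi_2\|_{q'}=1$ and $\int\chi_1\chi_2\ge3/4$. Let $w_k=(\chi_1\sin kx_1,0)$ and $\psi_k=(\chi_2\sin kx_1,0)$. For large $k$,
\[
\|w_k\|_q\le1,\qquad\|w_k\|_{\rW^{2,q}}\le2k^2,\qquad\|\nabla\psi_k\|_{q'}\le2k,\qquad\int w_k\cdot\psi_k\ge\frac14.
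\]
By interpolation, $\|w_k\|_\rB\le C_0k^s$ with $C_0$ independent of $\lambda$. With $\eps=r/C_0$, we get $\bar u+\eps k^{-s}w_k\in\overline{\mathcal Y_n}$. Hence there is a solution $(u,b)$, depending on $k$ and obeying \eqref{eq:Yn}, for which $U=u-\bar u$ satisfies
\begin{equation}\label{eq:start}
\|U(0)\|_q\le2\eps k^{-s},\qquad\int U(0)\cdot\psi_k\ge\frac\eps5k^{-s}.
\end{equation}
Let $t_k=Lk^{-2}$, so that $t_k^{1-1/p}=L^{1-1/p}k^{-s}$. Below, $C_L$ may depend on $n,\eps,L$ but not on $\lambda$ or $k$, and $o(\cdot)$ refers to $k\to\infty$ with $L,\lambda$ fixed. For large $k$, \eqref{eq:Yn} gives $\|U\|_{\rL^p(0,t_k;\rW^{2,q})}\le2n$ and $\|U(t)\|_q\le C_Lk^{-s}$ for $t\le t_k$. Therefore
\begin{equation}\label{eq:gradU}
\int_0^{t_k}\|\nabla U\|_q\dd t\le C\int_0^{t_k}\|U\|_q^{1/2}\|U\|_{\rW^{2,q}}^{1/2}\dd t\le C_Lk^{-s-1}.
\end{equation}

\emph{Step 3: maximal regularity forces the oscillation to decay.}
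There is $t'\in(0,t_k)$ with $\|U(t')\|_{\rW^{2,q}}\le2nt_k^{-1/p}$. Since $\psi_k+k^{-2}\partial_1^2\psi_k\to0$ uniformly, two integrations by parts give
\begin{equation}\label{eq:end}
\Bigl|\int U(t')\cdot\psi_k\Bigr|\le k^{-2}\|U(t')\|_{\rW^{2,q}}+o(1)\|U(t')\|_q\le\bigl(2nL^{-1/p}+o(1)\bigr)k^{-s}.
\end{equation}

\emph{Step 4: the equation prevents this decay.}
By \eqref{eq:divided},
\[
U_t=\Div\bigl(\beta(\Phi'(\nabla u)-\Phi'(\nabla\bar u))\bigr)+g,\qquad g=\Div(\beta\Phi'(\nabla\bar u))+G-u\cdot\nabla u.
\]
Each of these two identities gives a bound for $g$. Together they yield $|g|\le C(\bar u)(|\nabla H|+\min\{g_1,g_2\})$, where
\[
g_1=1+|\nabla b|+|u_t|+|\nabla^2u|,\qquad g_2=1+|\nabla b|+|u|^2+|u||\nabla u|.
\]
By \eqref{eq:Yn}, $g_1$ is bounded in $\rL^p\rL^q$ and $g_2$ in $\rL^{2p}\rL^{1/2}$, uniformly in $k$. Define $\gamma\in(0,1)$ by $(1-\gamma)/q+2\gamma=1$. By H\"older's inequality, $g_1^{1-\gamma}g_2^\gamma$ is bounded in $\rL^{\bar p}\rL^1$, where $\bar p=p/(1-\gamma/2)>p$. As $\nabla H$ is a fixed element of $\rL^p\rL^1$, it follows that
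\[
\int_0^{t_k}\|g\|_1\dd t=o\bigl(t_k^{1-1/p}\bigr)=o(k^{-s}).
\]
We now test the equation for $U$ with $\psi_k$, which is bounded uniformly in $k$ and supported in $K''$. Lemma~\ref{lem:Phi}(ii), \eqref{eq:large} and \eqref{eq:gradU} give
\[
\Bigl|\int(U(t')-U(0))\cdot\psi_k\Bigr|\le\frac{8\beta_1k}{\lambda}\int_0^{t_k}\|\nabla U\|_q\dd t+o(k^{-s})\le\Bigl(\frac{C_L}\lambda+o(1)\Bigr)k^{-s}.
\]
Combining this with \eqref{eq:start} and \eqref{eq:end} and letting $k\to\infty$, we find $\eps/5\le2nL^{-1/p}+C_L/\lambda$. Letting first $\lambda\to\infty$ and then $L\to\infty$ gives a contradiction.\qed

\subsection{The linearization at an equilibrium}\label{ssec:lin}
We work under the assumptions of Theorem~\ref{thm:global}. If $d_h+d_a>0$, let $k$ range over $\{1,2\}$ and put
\[
\pi_1=\log h,\qquad\pi_2=ca,\qquad\gamma_1=1,\qquad\gamma_2=ca.
\]
If $d_h=d_a=0$, let $k$ take only the value $1$, and put $\pi_1=\log h+ca$ and $\gamma_1=1+ca$; this combination also appears in \cite{KL26}. In both cases $\log P-\sum_k\pi_k$ is constant, and $d_k=0$ for at most one index $k$. With $D_t=\partial_t+u\cdot\nabla$, the equations give
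\begin{equation}\label{eq:pi}
\begin{aligned}
D_tu+\ccor u^\perp&=\beta\Div\Phi'(\nabla u)+\beta\bigl(\Phi'(\nabla u)-\rI\bigr)\sum_k\nabla\pi_k+\frac{\tau(u)}{\rho h},\\
D_t\pi_k+\gamma_k\Div u&=d_k\Delta\pi_k+\mathbf 1_{\{k=1\}}d_1|\nabla\pi_1|^2.
\end{aligned}
\end{equation}
Let $\beta_*,P_*,\gamma_k^*>0$ be the values at $b_*$. For $W=(w,(\varrho_k),\xi)$, put $\bT=\delta^{-1/2}\bS\nabla w-\sum_k\varrho_k\rI$ and consider
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
w_t+\ccor w^\perp-\beta_*\Div\bT&=g_0&&\text{in }\cD,\\
\partial_t\varrho_k+\gamma_k^*\Div w-d_k\Delta\varrho_k&=g_k&&\text{in }\cD,\\
\bM\xi'\cdot\zeta+\tfrac{P_*}2\textstyle\int_\Gamma\bT\nu\cdot R_0\zeta\dd S&=g_\cB\cdot\zeta&&\text{for all }\zeta\in\R^3,\\
w=R_0\xi,\qquad d_k\partial_\nu\varrho_k&=0&&\text{on }\partial\cD.
\end{aligned}\right.
\end{equation}
As $\int_\Gamma\nu\cdot R_0\zeta\dd S=0$, we may and do regard $\varrho_k$ and $g_k$ modulo constants. The ground space $\cX_0$ consists of all $W$ with $w\in\rL^q$, with $\varrho_k\in\rL^q/\R$ if $d_k>0$, and with $\varrho_k\in\rW^{1,q}/\R$ if $d_k=0$. In $\cX_1$ we require in addition $w\in\rW^{2,q}$, $\varrho_k\in\rW^{2,q}/\R$ if $d_k>0$, and the boundary conditions. The substitution $v=w-R_0\xi$ turns $\cX_1$ into a product space. In particular, the norm of $\cX_\gamma=(\cX_0,\cX_1)_{1-1/p,p}$ is equivalent to $\|w\|_\rB+\sum_k\|\varrho_k\|_{Y_k/\R}+|\xi|$.

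\begin{prop}\label{prop:lin}
There are $\mu,C>0$ with the following property. If $W\in\rW^{1,p}(0,T;\cX_0)\cap\rL^p(0,T;\cX_1)$ solves \eqref{eq:lin} with right-hand side $g=(g_0,(g_k),g_\cB)$, where $T>0$ is arbitrary, then
\[
\cN(T):=\|\ee^{\mu t}W_t\|_{\rL^p(0,T;\cX_0)}+\|\ee^{\mu t}W\|_{\rL^p(0,T;\cX_1)}+\sup_{t\le T}\ee^{\mu t}\|W(t)\|_{\cX_\gamma}
\]
satisfies $\cN(T)\le C\bigl(\|W(0)\|_{\cX_\gamma}+\|\ee^{\mu t}g\|_{\rL^p(0,T;\cX_0)}\bigr)$.
\end{prop}

\begin{proof}
We complexify, substitute $w=v+R_0\xi$, and eliminate $\xi'$ from the first equation by means of the third. The result is an evolution equation with an operator $\cL=\cL_0+\mathcal C\colon\cX_1\to\cX_0$. Here $\cL_0$ is block diagonal. It acts by $0$ on $\xi$, by $-d_k\Delta$ on each $\varrho_k$ with $d_k>0$, and by
\begin{equation}\label{eq:block}
(v,\varrho_k)\mapsto\bigl(-\beta_*\delta^{-1/2}(e^{-2}\Delta v+\nabla\Div v)+\beta_*\nabla\varrho_k,\ \gamma_k^*\Div v\bigr)
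\end{equation}
for the index with $d_k=0$. If there is no such index, the last block is the Lam\'e operator alone. The remainder $\mathcal C$ consists of operators of finite rank, the Coriolis term, and the couplings $\nabla\varrho_k$ and $\Div v$ for $d_k>0$. It is thus compact from $\cX_1$ to $\cX_0$.

The term $\nabla\varrho_k$ in \eqref{eq:block} is bounded on $\cX_0$, and without it the block is triangular. By (L1), $\cL_0$ therefore has maximal $\rL^p$-regularity on bounded intervals. Since $\cX_1$ is reflexive, $\mathcal C$ has relative bound zero, and $\cL$ has the same property. In particular, $-\cL$ generates an analytic semigroup.

Let $\operatorname{Re}\lambda\ge0$. We claim that $\lambda+\cL_0$ is a Fredholm operator of index zero. Only the block \eqref{eq:block} needs attention. For $\lambda\ne0$, elimination of $\varrho_k$ leaves the Dirichlet problem for
\[
\lambda-\beta_*\delta^{-1/2}e^{-2}\Delta-\beta_*\bigl(\delta^{-1/2}+\gamma_k^*/\lambda\bigr)\nabla\Div.
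\]
This operator is strongly elliptic because $\operatorname{Re}(1/\lambda)\ge0$, so it is Fredholm of index zero, see \cite{ADN64}. For $\lambda=0$, the block is the Stokes system with prescribed divergence. It is an isomorphism from $(\rW^{2,q}\cap\rW_0^{1,q})\times\rW^{1,q}/\mathbb C$ onto $\rL^q\times\{g\in\rW^{1,q}:\int g=0\}$, see \cite{AG94}. The claim follows, and it carries over to $\lambda+\cL$.

Suppose that $(\lambda+\cL)W=0$, and choose the $\varrho_k$ with mean zero. Since $\int\Div w=0$, their equations hold without additive constants. We test the three equations of \eqref{eq:lin} with $\bar w/\beta_*$, $\bar\varrho_k/\gamma_k^*$ and $2\bar\xi/P_*$, add, and take real parts. The boundary, pressure and Coriolis terms cancel, and we obtain
\[
\delta^{-1/2}\int_\cD\bS\nabla w:\nabla\bar w+\sum_k\frac{d_k}{\gamma_k^*}\|\nabla\varrho_k\|_2^2\le0.
\]
So $w$ is a rigid velocity field vanishing on $\partial\cO$, whence $w=0$ and $\xi=0$. The first equation now gives $\sum_k\nabla\varrho_k=0$. As $d_k\nabla\varrho_k=0$ and at most one $d_k$ vanishes, $W=0$.

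Thus the closed right half-plane lies in the resolvent set of $-\cL$, and the analytic semigroup is exponentially stable. For small $\mu>0$, the operator $\cL-\mu$ then has maximal $\rL^p$-regularity on $(0,\infty)$, see \cite[Section~3.5]{PS16}. Extending $g$ by zero gives the estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}\label{ssec:global}
Let $T<T^*$ be such that $|z|\le r_0$ on $[0,T]$. Define $W=(w,(\varrho_k),\xi)$ by
\[
w=u\circ X-(R_z-R_0)\xi,\qquad\varrho_k=\begin{cases}\pi_k\circ Z&\text{if }d_k>0,\\ \pi_k\circ X&\text{if }d_k=0.\end{cases}
\]
As $X=Z$ on $\partial\cD$, the boundary conditions of \eqref{eq:lin} hold exactly. If $d_k=0$, then $\partial_t\varrho_k=-(\gamma_k\Div u)\circ X\in\rL^p\rW^{1,q}$. Hence $W$ has the regularity required in Proposition~\ref{prop:lin}, and it solves \eqref{eq:lin} for some $g$. The function $\cN$ is continuous, and $\cN(0)=\|W(0)\|_{\cX_\gamma}\le C\eps$ because $\rB$ and $\rW^{1,q}$ are Banach algebras.

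Suppose that $\mathsf n=\eps+\cN(T)$ is below a small fixed constant. All constants below are independent of $T$. Integrating $z'=\xi$ and $X_t=u\circ X$ and using the exponential weight, we get
\begin{equation}\label{eq:small1}
|z|+\|X-\mathrm{id}\|_{\rW^{2,q}}+\|u\|_{\rC^1}+\sum_kd_k\|\nabla\pi_k\|_\infty\le C\mathsf n\qquad\text{on }[0,T].
\end{equation}
If $d_i=0$, then $b_i\circ X=b_{0,i}/\det\nabla X$. If $d_i>0$, then the mean of $b_i$ over $\cD(t)$ is conserved, and the gradient and oscillation of $\pi_i$ are $O(\mathsf n)$. In either case,
\begin{equation}\label{eq:small2}
\|b-b_*\|_{\rW^{1,q}(\cD(t))}\le C\mathsf n\qquad\text{on }[0,T].
\end{equation}
We claim that
\begin{equation}\label{eq:g}
\|g(t)\|_{\cX_0}\le C\mathsf n\bigl(\|W(t)\|_{\cX_1}+|\xi'(t)|\bigr).
\end{equation}
To see this, compose the first equation of \eqref{eq:pi} with $X$, and the second with the map used to define $\varrho_k$. The terms of $g$ are of the following five kinds.
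\begin{enumerate}[(1)]
\item Errors from replacing $\beta$, $\gamma_k$, $(\nabla X)^{-1}$ and $(\nabla Z)^{-1}$ by $\beta_*$, $\gamma_k^*$ and $\rI$. By \eqref{eq:small1} and \eqref{eq:small2}, these coefficients change by $O(\mathsf n)$ in the algebra $\rW^{1,q}\hookrightarrow\rL^\infty$. The errors are thus $O(\mathsf n\|W\|_{\cX_1})$ in $\rL^q$, and for the term $(\gamma_k\Div u)\circ X$ even in $\rW^{1,q}$.
\item Terms containing $(R_z-R_0)\xi$ or its time derivative. They are smooth in $y$ and of size $O(\mathsf n(|\xi|+|\xi'|))$.
\item Superlinear terms. These are $\Phi'(\nabla u)-\delta^{-1/2}\bS\nabla u$, measured in $\rW^{1,q}$, and $\Phi'(\nabla u)\nabla\pi_k$, $\tau(u)$, $d_1|\nabla\pi_1|^2$ and, for $d_k>0$, $(\nabla_z\varrho_k)(\tu-R_z\xi)$, measured in $\rL^q$. By \eqref{eq:small1}, they are $O(\mathsf n\|W\|_{\cX_1})$.
\item For $d_k>0$, the differences $(\nabla\pi_k)\circ X-(\nabla\pi_k)\circ Z$ and $(\Div u)\circ Z-(\Div u)\circ X$. They are needed only in $\rL^q$, where they are $O(\mathsf n\|W\|_{\cX_1})$ by Lemma~\ref{lem:mismatch}.
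\item The error in the force and torque. Fix $y_0\in\Gamma$, normalize $\varrho_k(y_0)=0$, and let $\bar P(t)$ be the value of $P\circ Z$ at $y_0$. A constant pressure exerts no force or torque, and on $\Gamma$ we have $P\circ Z-\bar P=\bar P(\exp(\sum_k\varrho_k)-1)=(P_*+O(\mathsf n))\sum_k\varrho_k$. Hence $\tilde\sigma+\frac12\bar P\rI=\frac12P_*\bT+O(\mathsf n\|W\|_{\cX_1})$ uniformly on $\Gamma$. Replacing $Q_\theta,R_z$ by $\rI,R_0$ causes an error of the same size.
\end{enumerate}
If $d_k=0$, only (1) and (2) contribute to $g_k$, so its $\rW^{1,q}$-norm is controlled. This proves \eqref{eq:g}.

Proposition~\ref{prop:lin} now gives $\cN(T)\le C_1\eps+C_1(\eps+\cN(T))\cN(T)$. For small $\eps$, a continuity argument shows that $\cN\le2C_1\eps$ and $|z|\le r_0/2$ on all of $[0,T^*)$. If $T^*$ were finite, this bound, \eqref{eq:small1}, \eqref{eq:small2} and the equations for $b_i$ would give all three properties in Remark~\ref{rmk:restart}. Hence $T^*=\infty$. The asserted estimates follow from the bound on $\cN$, from \eqref{eq:small1} and \eqref{eq:small2}, and from $\nabla P=P\sum_k\nabla\pi_k$.\qed

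\subsection{Proof of Theorem~\ref{thm:blowup}}\label{ssec:blowup}
The equations and the data are invariant under rotations, so by uniqueness the solution is too. Thus $x_c=0$, $\cD(t)=\cD$, $b$ is radial, and
\[
u=w(t,r)\,\frac xr+\Omega(t,r)\,x^\perp,\qquad r=|x|.
\]
We have $w=0$ at $r_1$ and $r_2$, $\Omega(t,r_1)=\omega(t)$ and $\Omega(t,r_2)=0$. Write $\Phi=\Phi(\nabla u)$, $\gamma=(1-e^{-2})/(1+e^{-2})$ and $\zeta=r^\gamma w$. The $rr$-component of $\Phi'(\nabla u)$ is
\[
n=\frac{(1+e^{-2})w_r+(1-e^{-2})w/r}{\Phi}=(1+e^{-2})\frac{r^{-\gamma}\zeta_r}{\Phi},\qquad|n|\le\sqrt2,
\]
and its off-diagonal component is $e^{-2}r\Omega_r/\Phi$. In polar coordinates the momentum equation becomes
\begin{align}
w_t+ww_r&=\partial_r(\beta n)+G_1,&|G_1|&\le C(1+|\nabla b|+|u|^2),\label{eq:w}\\
\Omega_t+w\Omega_r&=\frac1{hr^3}\,\partial_r\Bigl(\frac{h\beta r^3}{e^2\Phi}\,\Omega_r\Bigr)+G_2,&|G_2|&\le C(1+|u|^2).\label{eq:Omega}
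\end{align}
In Steps 1 and 2, constants do not depend on $\ell$. Put $T_\ell=\min\{T^*,6\ell/\lambda\}$.

\emph{Step 1: a priori bounds.}
Let $T<T_\ell$ be such that
\begin{equation}\label{eq:boot}
\|u\|_4\le1,\qquad|b-b_*|\le1,\qquad r^2\Omega^2\le\beta_0\qquad\text{on }[0,T].
\end{equation}
For small $\ell$, these inequalities are strict at $t=0$. By \eqref{eq:boot} the stress is bounded, so $|\omega'|\le C$ and $|\omega|\le C\ell$.

The Neumann heat semigroup satisfies $\|\nabla\ee^{t\Delta}\psi\|_{4/3}\le Ct^{-3/4}\|\psi\|_1$, see \cite[Lemma~1.3]{Win10}. Since $u\cdot\nu=0$ on $\partial\cD$, duality gives $\|\ee^{t\Delta}\Div(b_iu)\|_\infty\le Ct^{-3/4}\|b_iu\|_4$. Using Duhamel's formula, and also testing the equation for $b_i$ with $b_i-b_{*,i}$, we obtain
\begin{equation}\label{eq:b}
|b-b_*|\le C\ell^{1/4},\qquad\int_0^T\|\nabla b\|_2^2\dd t\le C\int_0^T(1+\|u\|_2^2)\dd t\le C\ell.
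\end{equation}

Next we test \eqref{eq:divided} with $u$. The boundary term is $O(|\omega|)$. Since $|\Div u|\le\Phi$, the convective term satisfies
\[
-\int_\cD(u\cdot\nabla u)\cdot u=\frac12\int_\cD(w^2+r^2\Omega^2)\Div u\le\frac{2\pi}3\int_{r_1}^{r_2}w^3\dd r+\frac{\beta_0}2\|\Phi\|_1.
\]
Lemma~\ref{lem:Phi}(i) and \eqref{eq:boot} then give $\frac{\mathrm d}{\mathrm dt}\|u\|_2^2+\beta_0\|\Phi\|_1\le C(1+\|\nabla b\|_2)$. As $\|u_0\|_2^2\le C\ell$,
\begin{equation}\label{eq:diss}
\int_0^T\|\Phi\|_1\dd t\le C\ell.
\end{equation}

Now multiply \eqref{eq:w} by $\zeta^3$ and integrate with respect to $r$. Put $D=\int\zeta^2\zeta_r^2\,\Phi^{-1}\dd r$. An integration by parts bounds the convective term by $C\int|w|^5\dd r$. Using $\|u\|_4\le1$, we get
\[
\frac{\mathrm d}{\mathrm dt}\int r^{3\gamma}w^4\dd r+c_0D\le C\|w\|_\infty(1+\|\nabla b\|_2).
\]
Moreover,
\[
\|w\|_\infty^2\le C\int|\zeta\zeta_r|\dd r\le CD^{1/2}\|\Phi\|_1^{1/2}.
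\]
The right-hand side of the differential inequality is therefore at most $\frac{c_0}2D+C(1+\|\Phi\|_1+\|\nabla b\|_2^2)$. By \eqref{eq:b} and \eqref{eq:diss},
\[
\sup_{t\le T}\|w\|_4^4+\int_0^T\bigl(D+\|w\|_\infty^2\bigr)\dd t\le C\ell.
\]
Finally, on $[0,T]$, \eqref{eq:Omega} is a linear, uniformly parabolic equation in divergence form with bounded coefficients. The weak maximum principle gives
\[
|\Omega|\le\sup_{t\le T}|\omega|+\int_0^T\|G_2\|_\infty\dd t\le C\ell.
\]
For small $\ell$, all three bounds in \eqref{eq:boot} have been improved. By continuity, the estimates of this step hold on $[0,T_\ell)$.

\emph{Step 2: the life span.}
Let $\psi(r)=\ee^{-(r-r_1)/\ell}$ and $I(t)=-\ell^{-1}\int w\psi\dd r$, so that $I(0)=\lambda$. By \eqref{eq:w},
\[
\ell I'=\frac1{2\ell}\int w^2\psi\dd r-\int\partial_r(\beta n)\psi\dd r-\int G_1\psi\dd r.
\]
The first term is at least $I^2/2$, since $\int\psi\dd r\le\ell$. In the second we integrate by parts. As $\psi(r_1)+\psi(r_2)+\int|\psi'|\dd r=2$, its modulus is at most $2\sqrt2\beta_1\le\lambda^2/8$. For the third, Step 1 gives
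\[
\frac1\ell\int_0^{T_\ell}\!\!\int|G_1|\psi\dd r\dd t\le C\ell^{-1/2}\int_0^{T_\ell}\bigl(1+\|\nabla b\|_2+\|u\|_4^2\bigr)\dd t\le C\ell^{1/2}\le\frac\lambda4
\]
for small $\ell$. Hence
\[
I(t)\ge I_0(t):=\frac{3\lambda}4+\frac1\ell\int_0^t\Bigl(\frac{I^2}2-\frac{\lambda^2}8\Bigr)\dd t'\qquad\text{for }t<T_\ell.
\]
Since $(3\lambda/4)^2/4>\lambda^2/8$, the function $I_0$ is increasing and satisfies $\ell I_0'\ge I_0^2/4$. It can remain finite only for $t<16\ell/(3\lambda)$. Consequently $T_\ell<6\ell/\lambda$, which means that $T^*=T_\ell$. All assertions except the one on $\nabla u$ follow.

\emph{Step 3: the gradient is unbounded.}
Fix $\ell$ so small that, by \eqref{eq:b}, $b$ stays in a compact subset of $\cU$, and that $|z|\le r_0$. Suppose that $\nabla u$, and hence $u$, is bounded on $[0,T^*)\times\cD$. By (L1), $b\in\E_{T^*}$, so $\nabla b$ is bounded too. The vector $U=(w,r\Omega)$ then solves a system
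\[
U_t=\mathsf aU_{rr}+G_3,
\]
where $G_3$ and the matrix $\mathsf a$ are bounded, and $\mathsf a$ is uniformly positive definite by Lemma~\ref{lem:Phi}(iii). Subtract from $U$ the affine function of $r$ with the same boundary values, whose time derivative is bounded, and test with $U_{rr}$. This gives $U_{rr},U_t\in\rL^2((0,T^*)\times(r_1,r_2))$.

The system is autonomous, so we may apply Lemma~\ref{lem:stability} to the solution and its translate by a small time $t_1>0$. Since $d_h>0$, the function $\Lambda$ is bounded in $\rL^2(0,T^*-t_1)$, uniformly in $t_1$. Therefore
\[
E(t)\le C\int_0^{T^*/2}E(t')\dd t'\le Ct_1^2\qquad\text{for }T^*/2\le t<T^*-t_1,
\]
where the last inequality uses that $\tu_t$, $\tb_t$ and $\xi'$ are square integrable. Letting $t_1\to0$, we see that $U_t$, and by the equation also $U_{rr}$, belongs to $\rL^\infty(T^*/2,T^*;\rL^2(r_1,r_2))$. By interpolation in one space dimension, $\nabla u$ extends continuously to $[0,T^*]\times\overline\cD$.

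Thus $u-R_0\xi$ solves a linear Dirichlet problem with the continuous coefficients $\beta\Phi''(\nabla u)$ and a bounded right-hand side. By (L1), $u\in\E_{T^*}$. This contradicts Remark~\ref{rmk:restart}.\qed

\end{document}
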